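\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{Equivariantly non-slice words in iterated torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudolph asked how independent algebraic knots are up to concordance. Complex conjugation places these knots in the non-abelian equivariant concordance group, and we prove that there they satisfy no relation at all: they freely generate a free group, even if locally flat discs are allowed.
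\end{abstract}
\maketitle

\section{Introduction}

The link of a singular branch of a complex plane curve is called an \emph{algebraic knot}. Every such knot is an iterated torus knot. Rudolph~\cite{Rudolph} asked which relations hold among the concordance classes of algebraic knots. As in~\cite{CKP}, we record the expected answer as a conjecture.

\begin{conj}\label{conj:Rudolph}
No nontrivial linear combination of distinct algebraic knots is slice.
\end{conj}

Miyazaki~\cite{Miyazaki} showed that this would follow from the slice-ribbon conjecture. Baker~\cite{Baker} and Abe and Tagami~\cite{AbeTagami} extended the implication to all prime fibered strongly quasi-positive knots.

Algebraic knots come with a symmetry. Every topological type of branch has a Puiseux expansion with real coefficients, and complex conjugation is a strong inversion of the link of such a \emph{real branch}. After a direction is chosen (see Section~\ref{sec:Fibers}), the link becomes an element of Sakuma's \emph{equivariant concordance group} $\wt{\mathcal C}$~\cite{Sakuma}. This group is not abelian~\cite{DiPrisa}. Rudolph's question therefore has a non-commutative form, in which linear combinations are replaced by words.

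This paper answers that form of the question for all algebraic knots.

\subsection{Statement of the results}
Litherland~\cite{Litherland} proved Conjecture~\ref{conj:Rudolph} for torus knots. Hedden, Kirk and Livingston~\cite{HKL} treated a family that contains cables of the trefoil. Conway, Kim and Politarczyk~\cite{CKP} treated the knots $T(p,q_1;\ldots;p,q_\ell)$ in which $p$ is a fixed prime power and $q_\ell$ is a prime dividing no earlier $q_i$. Our main result places no condition on the cabling parameters.

A \emph{word} in a set of directed knots is an ordered equivariant connected sum of these knots and their inverses. We call a directed knot \emph{topologically equivariantly slice} if it bounds a locally flat disc in $B^4$ that is invariant under a locally linear involution extending the strong inversion.

\begin{theorem}\label{thm:Main}
Represent each isotopy class of algebraic knots by the link of a real branch, equipped with complex conjugation and with any direction. A word in these directed knots is topologically equivariantly slice if and only if it is trivial in the free group. In particular, algebraic knots freely generate a free subgroup of $\wt{\mathcal C}$.
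\end{theorem}

The proof applies to many other fibered knots, and to more general $4$-manifolds.

\begin{theorem}\label{thm:General}
Let $\mathcal S$ be a set of prime fibered directed knots, such that the underlying knots and their mirror images are pairwise non-isotopic. Suppose that each $K\in\mathcal S$ satisfies one of the following conditions:
\begin{enumerate}
\item $K$ is an iterated torus knot;
\item the two half-axes of $K$ and their images under the powers of the monodromy span $H_1(F,\partial F;\Q)$, where $F$ is the fiber.
\end{enumerate}
If a word in $\mathcal S$ is topologically equivariantly slice in a $\Z_2$-homology $4$-ball, then it is trivial in the free group on $\mathcal S$.
\end{theorem}

The second condition can often be read off from the Alexander polynomial. For the knots considered by Baker and by Abe and Tagami, this gives the following.

\begin{corollary}\label{cor:SQP}
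Let $\mathcal S$ be a set of pairwise non-isotopic prime fibered strongly quasi-positive directed knots. Suppose that each $K\in\mathcal S$ is an iterated torus knot, or has $\Delta_K$ square-free modulo $2$, or has $\Delta_K$ irreducible over $\Q$ and not a square modulo $2$. Then $\mathcal S$ freely generates a free subgroup of $\wt{\mathcal C}$.
\end{corollary}

The last alternative covers every strongly invertible L-space knot with irreducible Alexander polynomial, because L-space knots are fibered~\cite{Ni} and the second coefficient of their Alexander polynomial is odd~\cite{HeddenWatson}. There is also a consequence in which no group action appears. The quotient of a directed knot and its axis is a $\theta$-curve, and $\theta$-curves form a cobordism group~\cite{Taniyama}.

\begin{corollary}\label{cor:Theta}
The quotient $\theta$-curves of the knots in Theorem~\ref{thm:Main} freely generate a free subgroup of the cobordism group of $\theta$-curves.
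\end{corollary}

\subsection{Context and comparison with other techniques}
Two kinds of words make Theorem~\ref{thm:Main} hard to reach with the usual invariants. The first is familiar from Conjecture~\ref{conj:Rudolph}. By work of Livingston and Melvin~\cite{LivingstonMelvin}, the knots
\[
T(p,q;p,q_1)\,\#\,{-T(p,q_1)}\,\#\,{-T(p,q;p,q_2)}\,\#\,T(p,q_2)
\]
are algebraically slice. The papers~\cite{HKL,CKP} treat such knots with Casson--Gordon theory, under arithmetic hypotheses on the parameters.

The second kind consists of the words in the commutator subgroup. Their underlying knots are ribbon, so no ordinary concordance invariant detects them. Neither does any homomorphism from $\wt{\mathcal C}$ to an abelian group, such as Sakuma's polynomial~\cite{Sakuma} or the equivariant Blanchfield pairing of Miller and Powell~\cite{MillerPowell}. Di Prisa~\cite{DiPrisa} found nontrivial commutators in $\wt{\mathcal C}$, and Di Prisa and Framba~\cite{DiPrisaFramba} used Milnor invariants to prove that $\wt{\mathcal C}$ is not solvable.

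In method, the closest earlier work is that of Casson and Gordon~\cite{CassonGordon} and Miyazaki~\cite{Miyazaki}, recently developed by Agol and Ren~\cite{AgolRen}. Those authors study compressions of the monodromy of a fibered knot, and obtain the compressions from a homotopy ribbon hypothesis. We make no such hypothesis. The fixed set of the involution takes its place.

\subsection{Strategy and ingredients of the proof}
Let $K=K_1\#\cdots\#K_n$ be a word in algebraic knots, let $\wh F$ be its closed fiber, and suppose that $K$ bounds an invariant disc with exterior $W$.

\subsubsection*{The sliceness obstruction}
Let $N\subset\pi_1(\wh F)$ consist of the elements that map into every term of the rational derived series of $\pi_1(W)$. A version of the loop theorem of Casson and Gordon shows that the cover of $\wh F$ associated to $N$ is planar. This alone says nothing, because $N$ could be trivial. However, the two halves of the axis bound discs in the fixed set, a fact that also underlies the butterfly link of Boyle and Issa~\cite{BoyleIssa}. Hence $N$ contains a curve $a$ that runs once through each summand, in the order given by the word. It also contains all images of $a$ under the monodromy.

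\subsubsection*{Rigidity of the summands}
We show that $N$ meets the fundamental group of each summand of $\wh F$ trivially. For iterated torus knots this uses two facts. Each periodic piece of the monodromy has a quotient with only three special points, and adjacent pieces are separated by a nonzero twist.

\subsubsection*{Main steps of the proof}
\begin{enumerate}
\item The lifts of $a$ to the planar cover are dual to a tree. An image of $a$ under the monodromy gives a closed path in this tree, and the path must backtrack.
\item Backtracking forces the groups of two adjacent summands to intersect. As the summands are prime, the curve that surrounds both of them lies in $N$.
\item Planarity then shows that the two groups coincide. The two summands are mirror images, and they can be deleted from the word.
\end{enumerate}

\subsection{Assumptions and outlook}
\begin{enumerate}
\item We do not prove Conjecture~\ref{conj:Rudolph} itself, since a slice disc need not be symmetric. The involution of the $4$-manifold is used only in Proposition~\ref{prop:AxesDie}. Conversely, Conjecture~\ref{conj:Rudolph} says nothing about words in the commutator subgroup.
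\item Conditions (1) and (2) of Theorem~\ref{thm:General} serve only to verify the rigidity condition of Definition~\ref{def:Rigid}. We do not know whether every hyperbolic fibered strongly quasi-positive directed knot is rigid.
\item We select one strong inversion and one direction for each knot type. Relations between different choices on the same knot are not studied here.
\end{enumerate}

\subsection{Organisation}
Section~\ref{sec:Fibers} describes the fibers of strongly invertible knots. Section~\ref{sec:Planar} develops the sliceness obstruction. Section~\ref{sec:Rigid} shows that the knots in Theorem~\ref{thm:General} are rigid. Section~\ref{sec:Words} proves the results stated above.

\subsection*{Conventions}
Manifolds are oriented. Prime knots, algebraic knots and iterated torus knots are nontrivial. The $0$-surgery on $K$ is denoted by $M_K$. For a fibered knot, $\Delta_K$ is the characteristic polynomial of the monodromy. The cover of a surface $\Sigma$ associated to a normal subgroup $N$ is denoted by $\Sigma_N$, and $x\cdot y$ is an algebraic intersection number. A \emph{lift} of a subsurface is a component of its preimage.

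\section{Fibers of strongly invertible knots}\label{sec:Fibers}

This section translates the symmetry of a fibered knot into a family of arcs on its fiber. Subsection~\ref{sub:Arcs} introduces the arcs, Subsection~\ref{sub:Sums} describes connected sums, and Subsection~\ref{sub:Prime} records the consequences of primeness.

\subsection{Mirror arcs}\label{sub:Arcs}
A \emph{strong inversion} of a knot $K$ is a smooth orientation-preserving involution $\tau$ of $S^3$ that preserves $K$ and whose fixed set is a circle meeting $K$ in two points. These points divide the circle into two \emph{half-axes}. A \emph{direction} is the choice of one half-axis and of an orientation on it. We write $x^-$ and $x^+$ for its initial and terminal points. A \emph{directed knot} is a knot with a strong inversion and a direction. Its inverse in $\wt{\mathcal C}$ is its mirror image, with the orientation of the half-axis reversed~\cite{Sakuma,BoyleIssa}.

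We call a directed knot \emph{fibered} if it has an open book $f\colon S^3\setminus K\to S^1$ with $f\circ\tau=\bar f$. Near $K$ we use coordinates $(z,w)\in S^1\times D^2$ in which $\tau(z,w)=(\bar z,\bar w)$ and $f=w/|w|$. For a real branch, the Milnor fibration of a real equation is such an open book. In general, the fibration of a fibered knot can be made compatible with any strong inversion~\cite{EdmondsLivingston}.

One half-axis lies in the page over $1$ and the other lies in the page over $-1$. After changing the sign of $f$ if necessary, the chosen half-axis lies in the closed page $F$ over $1$. Choose a vector field that lifts the rotation of $S^1$, rotates the coordinate $w$ near $K$, and is reversed by $\tau$. The last property is obtained by averaging. The first return map is the monodromy $\varphi\colon F\to F$, and it is the identity near $\partial F$. With $\iota=\tau|_F$ we have $\iota\varphi\iota=\varphi^{-1}$. This is the usual description of a real open book; compare~\cite{OzturkSalepci}.

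Each $\varphi^j\iota$ is an orientation-reversing involution of $F$. We denote its fixed set by $\alpha_j$. Then $\alpha_0$ is the chosen half-axis, $\alpha_1$ is the other half-axis carried to $F$ by the flow, and $\alpha_{j+2}=\varphi(\alpha_j)$. So every $\alpha_j$ is an arc from $x^-$ to $x^+$. We call these arcs the \emph{mirror arcs}.

Let $\wh F$ be obtained from $F$ by attaching a disc. It is the fiber of $M_K$. Closing up $\alpha_j$ with a diameter of the disc gives the \emph{mirror curve} $a_j\subset\wh F$.

\begin{lemma}\label{lem:Essential}
A circle that is fixed pointwise by an orientation-reversing involution of a closed connected surface of positive genus is not null-homotopic. In particular, if $K$ is nontrivial, no mirror arc is homotopic into $\partial F$ relative to its endpoints.
\end{lemma}

\begin{proof}
A null-homotopic simple closed curve bounds a disc. The involution exchanges the two sides of the circle, so the disc and its image would form a sphere. For the last statement, apply this to $a_j$.
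\end{proof}

\subsection{The fiber of a connected sum}\label{sub:Sums}
The equivariant connected sum $K_1\#\cdots\#K_n$ is formed by removing small invariant balls around $x_i^+$ and $x_{i+1}^-$ for $1\le i<n$, and gluing so that the chosen half-axes are concatenated. Suppose that each $K_i$ is fibered. Inside these balls the open books and the flows are standard. After replacing some $f_i$ by $\bar f_i$, they therefore fit together. The page of the sum is the boundary connected sum of the pages $F_i$ at the points $x_i^+$ and $x_{i+1}^-$.

Attaching a disc gives the following model, in which indices are read modulo $n$. Let $P$ be a $2$-sphere with $n$ round holes centred on its equator. Then
\begin{equation}\label{eq:Model}
\wh F=P\cup F_1\cup\cdots\cup F_n ,
\end{equation}
where $F_i$ is glued to the $i$-th hole along $c_i=\partial F_i$. The monodromy is $\varphi_i$ on $F_i$ and the identity on $P$. The equator meets $P$ in arcs $e_i$ from $x_i^+$ to $x_{i+1}^-$. If $\alpha_{i,j}$ denotes the $j$-th mirror arc of $K_i$, the mirror curves of the sum are
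\begin{equation}\label{eq:Curves}
a_j=\alpha_{1,j}\,e_1\,\alpha_{2,j}\,e_2\cdots\alpha_{n,j}\,e_n .
\end{equation}

\subsection{The monodromy of a prime knot}\label{sub:Prime}
Let $K$ be nontrivial, and give $F$ a hyperbolic metric with geodesic boundary. The universal cover of $F$ is a convex subset of $\mathbb H^2$. Adding its limit set gives a closed disc. The boundary circle $C$ of this disc consists of the limit set and the lifts of $\partial F$. Lifts of $\varphi$ extend to orientation-preserving homeomorphisms of $C$.

Let $\beta_j$ be the geodesic homotopic to $\alpha_j$ relative to its endpoints. It is a simple arc. We say that two mirror arcs \emph{cross} if they have lifts whose four endpoints are distinct and linked on $C$. Equivalently, the corresponding geodesics meet transversely at an interior point. This relation is preserved by $\varphi$.

\begin{lemma}\label{lem:Fixed}
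Let $K$ be a prime fibered knot. Let $\varphi_*$ be the automorphism of $\pi_1(F,x)$ induced by the monodromy, where $x\in\partial F$, and let $\lambda$ be the boundary loop.
\begin{enumerate}
\item For $m\ne0$, the fixed subgroup of $\varphi_*^m$ is $\langle\lambda\rangle$.
\item Every nontrivial finitely generated subgroup $I$ with $\varphi_*(I)=I$ contains a nontrivial element fixed by $\varphi_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The knot group is $\pi_1(F,x)\rtimes\langle\mu\rangle$, where $\mu$ is a meridian. An element fixed by $\varphi_*^m$ commutes with $\mu^m$. For a prime knot, the centraliser of $\mu^m$ is the peripheral subgroup~\cite{Simon}; see also~\cite{JacoShalen}. (A larger centraliser gives an essential annulus with meridional boundary.) This proves (1).

For (2), fix a lift $\wt x\in C$ of $x$, and let $\wt\varphi$ be the lift of $\varphi$ that fixes it. The limit set $\Lambda\subset C$ of $I$ has at least two points and does not contain $\wt x$. Let $J$ be the component of $C\setminus\Lambda$ that contains $\wt x$. The group $I$ is finitely generated and has no parabolic elements, so the geodesic joining the ends of $J$ covers a closed geodesic of $\mathbb H^2/I$. Hence the stabiliser of $J$ in $I$ is infinite cyclic, generated by some $g$.

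The map $\wt\varphi$ normalises $I$, so it preserves $\Lambda$ and $J$. Thus $\varphi_*(g)=\wt\varphi g\wt\varphi^{-1}$ also generates the stabiliser of $J$. It moves the points of $J$ in the same direction as $g$, so $\varphi_*(g)=g$.
\end{proof}

\begin{lemma}\label{lem:Cross}
Let $K_1,\ldots,K_n$ be prime fibered directed knots. There is an integer $m\ge1$ such that $\alpha_{i,0}$ and $\alpha_{i,2m}$ cross for every $i$.
\end{lemma}

\begin{proof}
For fixed $i$, the arcs $\alpha_{i,2m}=\varphi_i^m(\alpha_{i,0})$ are pairwise non-homotopic relative to their endpoints. Otherwise the loop formed by $\alpha_{i,0}$ and an arc of $\partial F_i$ would be fixed by a nonzero power of the monodromy, contrary to Lemmas~\ref{lem:Fixed}(1) and~\ref{lem:Essential}.

Suppose that the lemma fails. Then each pair $m<m'$ of integers can be coloured by an index $i$ for which $\alpha_{i,2m}$ and $\alpha_{i,2m'}$ do not cross. By Ramsey's theorem, some $F_i$ contains infinitely many pairwise non-homotopic simple arcs from $x_i^-$ to $x_i^+$ with disjoint interiors. This is impossible in a compact surface.
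\end{proof}

\section{Planar subgroups and slice discs}\label{sec:Planar}

This section constructs the obstruction. Subsection~\ref{sub:Planar} collects facts about planar covers of surfaces, and Subsection~\ref{sub:Obstruction} obtains such a cover from an equivariant slice disc.

\subsection{Planar subgroups}\label{sub:Planar}
An oriented surface has genus zero exactly when any two loops in it have intersection number zero. We use Maskit's planarity theorem in the following form.

\begin{theorem}[Maskit~\cite{Maskit}]\label{thm:Maskit}
Let $\Sigma$ be a connected oriented surface of finite type, and let $N$ be a normal subgroup of $\pi_1(\Sigma)$ such that $\Sigma_N$ has genus zero. Then $N$ is normally generated by powers of finitely many disjoint simple closed curves.
\end{theorem}

\begin{definition}
Let $\Sigma$ be a compact connected surface. A normal subgroup $N\subset\pi_1(\Sigma)$ is \emph{planar} if $\Sigma_N$ has genus zero and $\pi_1(\Sigma)/N$ is torsion-free.
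\end{definition}

For a connected subsurface $\Sigma'\subset\Sigma$, we write $N|_{\Sigma'}$ for the preimage of $N$ in $\pi_1(\Sigma')$.

\begin{proposition}\label{prop:Planar}
A normal subgroup is planar if and only if it is normally generated by finitely many disjoint simple closed curves. If $N$ is planar and $Q=\pi_1(\Sigma)/N$, then the following hold.
\begin{enumerate}
\item The subgroup $N|_{\Sigma'}$ is planar for every compact connected subsurface $\Sigma'$. If a boundary circle of $\Sigma$ lies in $N$, the image of $N$ is still planar after that circle is capped off.
\item The intersection of two finitely generated subgroups of $Q$ is finitely generated.
\item Let $g_1,\ldots,g_r\in Q$ be nontrivial, with $r\ge1$ and $[g_s,g_{s+1}]\ne1$ for $s<r$. If $k_1,\ldots,k_r$ are nonzero integers, then $g_1^{mk_1}\cdots g_r^{mk_r}\ne1$ for all large $m$.
\end{enumerate}
\end{proposition}

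\begin{proof}
If $N$ is planar, then the curves in Theorem~\ref{thm:Maskit} lie in $N$, because $Q$ is torsion-free. Conversely, suppose that $N$ is normally generated by disjoint simple closed curves. Their lifts are disjoint and generate $H_1(\Sigma_N)$, so $\Sigma_N$ has genus zero. Moreover $Q$ is a free product of a free group and closed orientable surface groups, so it is torsion-free.

Assertion (1) follows from the definition. The property in (2) holds for free groups and surface groups~\cite{Greenberg} and passes to free products~\cite{BBaumslag66}. For (3), recall that $Q$ is fully residually free~\cite{GBaumslag,BBaumslag67}. So some homomorphism to a free group kills none of the $g_s$ and none of the $[g_s,g_{s+1}]$. In a free group, (3) is the lemma of G.~Baumslag on large powers~\cite{GBaumslag}.
\end{proof}

The next lemma is an instance of Baumslag's twisting argument.

\begin{lemma}\label{lem:Twist}
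Let $\mathcal A$ be a family of disjoint simple closed curves that cuts a compact surface $\Sigma$ into pieces of negative Euler characteristic. Let $\psi$ be a product of nonzero powers of the Dehn twists along all the curves of $\mathcal A$. If $N$ is a $\psi$-invariant planar subgroup and $N|_Z=1$ for every piece $Z$, then $N=1$.
\end{lemma}

\begin{proof}
Choose the base point in a piece, and suppose that $1\ne g\in N$. In the universal cover of $\Sigma$, let $\ell_1,\ldots,\ell_r$ be the lifts of curves of $\mathcal A$ that separate the base point from its translate by $g$, in order. We have $r\ge1$, because $g$ does not lie in the group of the base piece. Let $g_s$ generate the stabiliser of $\ell_s$. There are nonzero integers $k_s$ such that
\[
\psi_*^m(g)=g_1^{mk_1}\cdots g_r^{mk_r}\,g\qquad\text{for all }m .
\]
Hence $g_1^{mk_1}\cdots g_r^{mk_r}\in N$ for all $m$.

The stabiliser of each lifted piece injects into $\pi_1(\Sigma)/N$, so every $g_s$ is nontrivial in this quotient. The lines $\ell_s$ and $\ell_{s+1}$ are distinct boundary lines of one lifted piece, so $g_s$ and $g_{s+1}$ do not commute in the quotient. This contradicts Proposition~\ref{prop:Planar}(3).
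\end{proof}

\subsection{The sliceness obstruction}\label{sub:Obstruction}
Let $K\subset S^3$ be a fibered knot that bounds a locally flat disc $D$ in a rational homology $4$-ball $X$. The disc has a tubular neighbourhood $\nu D$ by~\cite[Section~9.3]{FQ}. Its exterior $W$ has boundary $M_K$, and the inclusion of a meridian $\mu$ into $W$ is a rational homology equivalence.

Let $G=\pi_1(W)$. Its rational derived series is defined by $G_0=G$ and $G_{k+1}=\ker(G_k\to H_1(G_k;\Q))$. The quotients $G/G_k$ are poly-torsion-free-abelian~\cite{Harvey}. Set
\[
N_k=\ker\big(\pi_1(\wh F)\to G/G_k\big),\qquad N_D=\bigcap_k N_k .
\]
The following is a variant of the loop theorem of Casson and Gordon~\cite{CassonGordon}. We prove the form that we need.

\begin{proposition}\label{prop:Loop}
The subgroup $N_D$ is planar and invariant under the monodromy.
\end{proposition}

\begin{proof}
The subgroup $N_D$ is normal in $\pi_1(M_K)$, so it is invariant. Its quotient is torsion-free because the groups $G/G_k$ are. It remains to show that $y\cdot y'=0$ for any loops $y,y'$ in $\wh F_{N_D}$.

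Only finitely many deck translates of $y'$ meet $y$. So for large $k\ge1$, the images of $y$ and $y'$ in $\wh F_{N_k}$ have the same intersection number as $y$ and $y'$. We keep the same names for these images. Let $\Gamma=G/G_k$, let $\wt W$ be the $\Gamma$-cover of $W$, and let $\wt M$ be its boundary. Since $y$ and $y'$ represent elements of $G_{k+1}$, their classes lie in
\[
L=\ker\big(H_1(\wt M;\Q)\to H_1(\wt W;\Q)\big).
\]

We use three facts from~\cite[Section~2]{COT}. The ring $\Q\Gamma$ is an Ore domain. The module $H_2(\wt W;\Q)$ is torsion, because $H_*(W,\mu;\Q)=0$ and $\mu$ is nontrivial in $\Gamma$. The module $H_1(\wt M;\Q)$ is torsion, because $b_1(M_K)=1$.

For disjoint $1$-cycles $z,z'$ in $\wt M$ whose classes lie in $L$, define $\operatorname{lk}(z,z')=u\cdot u'$, where $u$ and $u'$ are rational $2$-chains in $\wt W$ bounded by $z$ and $z'$. This does not depend on the chains. Indeed, the map $v\mapsto\sum_{g}(v\cdot gu')g$ is a module homomorphism from $H_2(\wt W;\Q)$ to $\Q\Gamma$, so it is zero. The same holds for $u$.

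Let $\deg\colon\Gamma\to G/G_1\cong\Z$ be the projection. A nonzero multiple of the fibration of $M_K$ lifts to a function $h\colon\wt M\to\R$ with $h(gz)=h(z)+\deg g$. The suspension flow identifies $\wt M$ with $h^{-1}(0)\times\R$, and $\wh F_{N_k}$ is a component of $h^{-1}(0)$. For a $1$-cycle $z$, let $z_s$ be the cycle obtained by flowing $z$ into $h^{-1}(s)$. Define
\[
J_+(z)=\operatorname{lk}(y_{1/2},z_s)\ \text{ for } s>\tfrac12,\qquad
J_-(z)=\operatorname{lk}(y_{1/2},z_s)\ \text{ for } s<\tfrac12 .
\]
These are well-defined linear functionals on $L$, because a homology can be pushed to either side of the level $\frac12$. Moving $z$ through this level gives
\begin{equation}\label{eq:Jump}
J_+(z)-J_-(z)=\pm\, y\cdot z_0 .
\end{equation}

The number $\operatorname{lk}(y_{1/2},gy')$ vanishes for all but finitely many $g\in\Gamma$. It equals $J_+(gy')$ if $\deg g\ge1$, and it equals $J_-(gy')$ if $\deg g\le0$. Also, in each fixed degree, only finitely many $g$ have $y\cdot(gy')_0\ne0$. By~\eqref{eq:Jump}, the formal series
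\[
\sigma=\sum_{g\in\Gamma}J_+(gy')\,g^{-1}
\]
therefore has finitely many terms in each degree, and its degrees are bounded below.

Choose $0\ne r\in\Q\Gamma$ with $ry'=0$ in $H_1(\wt M;\Q)$. The coefficient of $g^{-1}$ in $r\sigma$ is $J_+(gry')=0$, so $r\sigma=0$. If $\sigma$ were nonzero, the lowest degree parts of $r$ and $\sigma$ would be zero divisors in $\Q\Gamma$. Thus $\sigma=0$, and in particular $J_+(y')=0$. The same argument with highest degrees gives $J_-(y')=0$. Now~\eqref{eq:Jump} shows that $y\cdot y'=0$.
\end{proof}

\begin{proposition}\label{prop:AxesDie}
Suppose in addition that $K$ is a fibered directed knot, that $X$ is a $\Z_2$-homology ball, and that $D$ is invariant under a locally linear involution of $X$ extending the strong inversion. Then every mirror curve is null-homotopic in $W$, and hence lies in $N_D$.
\end{proposition}

\begin{proof}
By Smith theory, the fixed set $E$ of the involution is $\Z_2$-acyclic. It is a compact manifold bounded by the axis, so it is a disc. The involution of $D$ reverses $\partial D$ and is therefore conjugate to a reflection. So $\delta=D\cap E$ is an arc from $x^-$ to $x^+$. It cuts $E$ into two discs, each bounded by $\delta$ and a half-axis.

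In either of these discs, choose an arc parallel to $\delta$ and close enough to lie in $\nu D\setminus D$. Together with a subarc of the half-axis, it bounds a disc in $X\setminus D$. It follows that $a_0$ and $a_1$ are freely homotopic in $X\setminus D\simeq W$ to loops in $\nu D\setminus D$, and so to powers of $\mu$. The exponents are zero, since $a_0$ and $a_1$ are null-homologous in $M_K$ and $\mu$ has infinite order in $H_1(W)$. Finally, $a_{j+2}=\varphi(a_j)$ is freely homotopic to $a_j$ in $M_K$.
\end{proof}

We give a name to the structure that we have found.

\begin{definition}
A \emph{slicing subgroup} for a fibered directed knot is a planar subgroup of $\pi_1(\wh F)$ that is invariant under the monodromy and contains all the mirror curves.
\end{definition}

\begin{corollary}\label{cor:Obstruction}
A fibered directed knot that is topologically equivariantly slice in a $\Z_2$-homology $4$-ball has a slicing subgroup.
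\end{corollary}

\section{Rigid knots}\label{sec:Rigid}

This section studies the restriction of a slicing subgroup to a single summand. Subsection~\ref{sub:Rigid} defines rigidity. Subsections~\ref{sub:Iterated} and~\ref{sub:Homological} verify it under the two conditions of Theorem~\ref{thm:General}.

\subsection{Admissible subgroups}\label{sub:Rigid}

\begin{definition}\label{def:Rigid}
Let $K$ be a nontrivial fibered directed knot. A subgroup $N\subset\pi_1(F)$ is \emph{admissible} if it is planar and $\varphi$-invariant, and every loop in $F_N$ has intersection number zero with every lift of every mirror arc. We call $K$ \emph{rigid} if its only admissible subgroup is the trivial one.
\end{definition}

The mirror arcs of a rigid knot fill the fiber, in the following sense.

\begin{lemma}\label{lem:Fill}
If $K$ is rigid, then for large $m$ the graph $\Theta_m=\partial F\cup\bigcup_{|j|\le m}\beta_j$ has connected preimage in the universal cover of $F$.
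\end{lemma}

\begin{proof}
Let $S_m$ be a regular neighbourhood of $\Theta_m$, together with those complementary components that are discs. This is the subsurface filled by $\partial F$ and the arcs $\alpha_j$ with $|j|\le m$. Up to isotopy it depends only on the homotopy classes of these arcs. An increasing sequence of essential subsurfaces of $F$ is eventually constant up to isotopy. Let $S$ be the final value. Since $\varphi$ permutes the mirror arcs, $\varphi(S)$ is isotopic to $S$.

Let $N$ be normally generated by the curves of $\partial S\setminus\partial F$. It is $\varphi$-invariant, and it is planar by Proposition~\ref{prop:Planar}. The lifts of these curves generate $H_1(F_N)$, and each mirror arc can be homotoped off them. So $N$ is admissible, and hence trivial. As the curves of $\partial S\setminus\partial F$ are not null-homotopic, there are none, and $S=F$. Thus $\pi_1(\Theta_m)\to\pi_1(F)$ is onto for large $m$.
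\end{proof}

\subsection{Iterated torus knots}\label{sub:Iterated}
Let $K=T(p_1,q_1;\ldots;p_\ell,q_\ell)$, where $p_s\ge2$, $\gcd(p_s,q_s)=1$ and $|q_1|\ge2$. We recall the structure of its monodromy; see~\cite{EN}.

The companion tori meet $F$ in the canonical reduction system $\mathcal A$ of $\varphi$. For each $s$, the surface $F$ contains $p_{s+1}\cdots p_\ell$ disjoint copies of the fiber of $T(p_1,q_1;\ldots;p_s,q_s)$. We call them the \emph{blocks of level $s$}. The only block of level $\ell$ is $F$, and the boundaries of the other blocks are the curves of $\mathcal A$. The genus of a block is positive and increases strictly with the level. Up to isotopy, $\varphi$ has the following properties.
\begin{enumerate}
\item[(a)] It permutes the blocks of each level cyclically.
\item[(b)] Its first return map to each piece of $F\setminus\mathcal A$ is periodic. The quotient is the base orbifold of a torus knot exterior or of a cable space. So it is a disc with two cone points or an annulus with one cone point.
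\item[(c)] Some power of it is a product of powers of Dehn twists along $\mathcal A$ and $\partial F$. The exponents along $\mathcal A$ are nonzero, because the Seifert fibers on the two sides of a companion torus have the distinct slopes $p_sq_s$ and $q_{s+1}/p_{s+1}$.
\end{enumerate}

\begin{proposition}\label{prop:IteratedRigid}
A fibered directed knot whose underlying knot is an iterated torus knot is rigid.
\end{proposition}

\begin{proof}
Let $N$ be admissible. If no block has its boundary in $N$, set $\Sigma=F$ and $N'=N$. Otherwise, let $Y$ be a block of the lowest level for which $\partial Y\in N$. In that case, let $\Sigma$ be $Y$ with a disc attached, and let $N'$ be the image of $N|_Y$ in $\pi_1(\Sigma)$. In both cases $N'$ is planar. The curves of $\mathcal A$ in the interior of $F$, respectively $Y$, cut $\Sigma$ into pieces. No boundary curve of a piece lies in $N'$. By torsion-freeness, no nonzero power of such a curve does.

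We first show that $N'|_Z=1$ for every piece $Z$ of $\Sigma$. Let $\rho$ be the periodic map of $Z$ from (b), extended by a rotation over the attached disc if there is one. Let $\wt Z$ be the cover associated to $N'|_Z$. This subgroup is $\rho$-invariant, so $\wt Z\to Z/\rho$ is a regular branched cover. Remove from $Z/\rho$ the cone points and the centre of the attached disc, if present. What remains is a sphere with three holes or punctures, and over it we have a regular cover of genus zero.

Every essential simple closed curve in such a sphere is peripheral. By Theorem~\ref{thm:Maskit}, the fundamental group of this cover is normally generated by closed lifts of powers of peripheral curves. No nonzero power of a boundary circle of $Z/\rho$ has a closed lift. The closed lifts of loops around the removed points are null-homotopic in $\wt Z$. Hence $\wt Z$ is simply connected, as claimed.

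Next we show that $N'=1$. If $\Sigma$ has only one piece, this has just been proved. Otherwise all pieces have negative Euler characteristic, with one possible exception. The outer piece of a $(2,\pm1)$-cable becomes an annulus when the disc is attached. Its two boundary curves have the same exponent in (c), because a power of $\varphi$ exchanges them. In this case we discard one of them and double the exponent of the other. Now (c) and Lemma~\ref{lem:Twist} give $N'=1$.

If $\Sigma=F$, we are done. It remains to rule out the other case, in which $N|_Y$ is normally generated by $\partial Y$. The involution $\iota$ conjugates $\varphi$ to its inverse. Up to isotopy it therefore preserves $\mathcal A$ and the level of each block. By (a), some involution $\varphi^j\iota$ preserves the isotopy class of $Y$. Taking $\partial Y$ to be geodesic in an invariant hyperbolic metric, we may assume that it preserves $Y$.

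This involution reverses $\partial Y$, so $\alpha_j$ meets $\partial Y$ transversely in exactly two points. By Lemma~\ref{lem:Essential}, the arc $\alpha_j\cap Y$ closes up to an essential loop in $\Sigma$. A lift of $Y$ to $F_N$ is the universal cover of $\Sigma$ with discs removed. So the ends of a lift of $\alpha_j\cap Y$ lie on different lifts of $\partial Y$. Each of these two closed curves meets the corresponding lift of $\alpha_j$ exactly once. (If $Y=F$, push them slightly into the interior.) This contradicts admissibility.
\end{proof}

\subsection{A homological criterion}\label{sub:Homological}

\begin{proposition}\label{prop:SpanRigid}
If the mirror arcs of a nontrivial fibered directed knot span $H_1(F,\partial F;\Q)$, then the knot is rigid.
\end{proposition}

\begin{proof}
Let $N$ be admissible. Summing over the lifts of $\alpha_j$ shows that $g\cdot\alpha_j=0$ for all $g\in N$ and all $j$. So $N$ maps to zero in $H_1(F;\Q)$.

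Suppose that $N\ne1$. By Proposition~\ref{prop:Planar}, it contains a simple closed curve $\gamma$ that is not null-homotopic. Being null-homologous, $\gamma$ bounds a subsurface $Y$ of positive genus in the interior of $F$. Each lift of $\gamma$ separates $F_N$, and by admissibility none of them separates the two ends of a lift of $\alpha_j$. These ends therefore lie in the same lift of $F\setminus Y$. Thus $\alpha_j$ differs from a path in $F\setminus Y$ by an element of $N$. It follows that every mirror arc has intersection number zero with all of $H_1(Y;\Q)$. This contradicts the hypothesis.
\end{proof}

\begin{lemma}\label{lem:Polynomial}
The mirror arcs span $H_1(F,\partial F;\Q)$ if $\Delta_K$ is square-free modulo $2$. They also do so if $\Delta_K$ is irreducible over $\Q$ and is not a square modulo $2$.
\end{lemma}

\begin{proof}
The classes in $H_1(F;\Z)$ that are orthogonal to all mirror arcs form a direct summand, invariant under $\varphi$ and $\iota$. Let $U\subset H_1(F;\Z_2)$ be its reduction. We must show that $U=0$.

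For a curve $y$ in general position, the involution $\varphi^j\iota$ acts on the finite set $y\cap\varphi^j\iota(y)$ with fixed set $y\cap\alpha_j$. So $y\cdot\varphi^j\iota(y)\equiv y\cdot\alpha_j$ modulo $2$. The forms $b_j(y,z)=y\cdot\varphi^j\iota(z)$ are therefore alternating on $U$. If the intersection form is nondegenerate on $U$, the characteristic polynomial of $\varphi$ on $U$ is $\det(tb_0-b_1)$, which is the square of a Pfaffian.

If $\Delta_K$ is irreducible and $U\ne0$, then $U=H_1(F;\Z_2)$, and so $\Delta_K$ is a square modulo $2$. This proves the second statement.

For the first, let $U_0=U\cap U^\perp$. The map $\iota$ conjugates $\varphi|_{U_0}$ to its inverse, and $H_1(F;\Z_2)/U_0^\perp$ is dual to $U_0$. As $U_0\subset U_0^\perp$, the square of the characteristic polynomial of $\varphi|_{U_0}$ divides $\Delta_K$ modulo $2$. If $\Delta_K$ is square-free modulo $2$, this gives $U_0=0$. The characteristic polynomial of $\varphi|_U$ is then a square dividing $\Delta_K$, so $U=0$.
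\end{proof}

\section{Equivariantly non-slice words}\label{sec:Words}

This section proves Theorems~\ref{thm:Main} and~\ref{thm:General}. They follow from the next result, in which indices are read modulo $n$.

\begin{theorem}\label{thm:Cancel}
Let $K_1,\ldots,K_n$ be prime rigid fibered directed knots, with $n\ge1$. Suppose that $K_1\#\cdots\#K_n$ has a slicing subgroup. Then $n\ge2$, and there is an index $i$ with the following properties:
\begin{enumerate}
\item the knot $K_{i+1}$ is isotopic to the mirror image of $K_i$;
\item the sum obtained by deleting $K_i$ and $K_{i+1}$ has a slicing subgroup.
\end{enumerate}
\end{theorem}

Throughout the proof we use the model~\eqref{eq:Model}. Let $N$ be the slicing subgroup, let $\wt F=\wh F_N$, and let $Q=\pi_1(\wh F)/N$ be the deck group. Since $a_j\in N$, every lift of $a_j$ is a circle that maps homeomorphically onto $a_j$.

\subsection{Finding two adjacent summands}

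\begin{claim}\label{claim:Inject}
We have $N|_{F_i}=1$ for every $i$. In particular, $n\ge2$.
\end{claim}

\begin{proof}
The subgroup $N|_{F_i}$ is planar and $\varphi_i$-invariant, and the associated cover is a lift $F_i'\subset\wt F$ of $F_i$. Let $\wt\alpha\subset F_i'$ be a lift of $\alpha_{i,j}$, and let $\wt a_j$ be the lift of $a_j$ that contains it. By~\eqref{eq:Curves}, we have $\wt a_j\cap F_i'=\wt\alpha$. For any loop $y$ in $F_i'$, planarity gives $y\cdot\wt\alpha=y\cdot\wt a_j=0$. So $N|_{F_i}$ is admissible, and it is trivial by rigidity. If $n$ were $1$, the curve $c_1$ would bound the disc $P$ and would lie in $N|_{F_1}$.
\end{proof}

Thus every lift of $F_i$ is a universal cover of $F_i$. Fix a lift $\wt a$ of $a_0$. It meets exactly one lift of $F_i$, which we denote by $\wt F_i$. Let $H_i\subset Q$ be the stabiliser of $\wt F_i$, so that $H_i\cong\pi_1(F_i)$. The group $Q$ acts freely and transitively on the lifts of $a_0$, and those that meet $\wt F_i$ are the circles $g\wt a$ with $g\in H_i$.

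\begin{claim}\label{claim:Intersect}
There is an index $i$ such that $H_i\cap H_{i+1}\ne1$.
\end{claim}

\begin{proof}
The lifts of $a_0$ are disjoint, and each of them separates $\wt F$ by planarity. They are therefore the edges of a tree $\mathcal T$ whose vertices are the complementary regions.

Choose $m$ as in Lemma~\ref{lem:Cross}, and choose a lift $b$ of $a_{2m}$. For each $i$, the circle $b$ contains one lift of $e_i$. This arc lies in a lift of $a_0$, which is an edge $\varepsilon_i$ of $\mathcal T$. The circle $b$ also contains one lift $b_i$ of $\alpha_{i,2m}$. It joins $\varepsilon_{i-1}$ to $\varepsilon_i$ inside a lift $F_i'$ of $F_i$. Since $F_i'$ is connected, the edges of $\mathcal T$ that meet $F_i'$ form a subtree $\mathcal T_i$.

By the choice of $m$, some lift of $\alpha_{i,0}$ in $F_i'$ avoids the endpoints of $b_i$ and separates them in $F_i'$. The lift of $a_0$ through this arc has no other point in $F_i'$. So it has intersection number $\pm1$ with $b_i$, and it separates $\varepsilon_{i-1}$ from $\varepsilon_i$. Let $\sigma_i$ be the shortest path in $\mathcal T$ from the closed edge $\varepsilon_{i-1}$ to the closed edge $\varepsilon_i$. Then $\sigma_i$ contains at least one edge, it lies in $\mathcal T_i$, and it contains neither $\varepsilon_{i-1}$ nor $\varepsilon_i$.

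Concatenate $\sigma_1,\ldots,\sigma_n$, inserting $\varepsilon_i$ whenever the end of $\sigma_i$ differs from the start of $\sigma_{i+1}$. The result is a nonconstant closed path in a tree, so it backtracks. This can only happen if, for some $i$, the last edge of $\sigma_i$ equals the first edge of $\sigma_{i+1}$. Hence $\mathcal T_i$ and $\mathcal T_{i+1}$ share an edge other than $\varepsilon_i$.

After applying a deck transformation, we may assume that $\varepsilon_i=\wt a$. Then $F_i'=\wt F_i$ and $F_{i+1}'=\wt F_{i+1}$. The other common edge is $g\wt a$ with $1\ne g\in H_i\cap H_{i+1}$.
\end{proof}

Fix such an index $i$. Let $R\subset P$ be a regular neighbourhood of $c_i\cup e_i\cup c_{i+1}$. It is a pair of pants bounded by $c_i$, $c_{i+1}$ and a third curve $d$. Each mirror curve meets $d$ transversely in two points.

\begin{claim}\label{claim:Pants}
The curve $d$ lies in $N$.
\end{claim}

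\begin{proof}
Let $\wt e\subset\wt a$ be the lift of $e_i$. Its endpoints identify $H_i$ with $\pi_1(F_i,x_i^+)$ and $H_{i+1}$ with $\pi_1(F_{i+1},x_{i+1}^-)$. Let $\lambda_i\in H_i$ and $\lambda_{i+1}\in H_{i+1}$ be the oriented boundary loops.

Since $N$ is invariant and the monodromy fixes $e_i$, the monodromy has a lift to $\wt F$ that fixes $\wt e$. Conjugation by this lift is an automorphism $\theta$ of $Q$. It preserves $H_i$ and $H_{i+1}$, and acts on them by $(\varphi_i)_*$ and $(\varphi_{i+1})_*$.

The group $I=H_i\cap H_{i+1}$ is nontrivial, satisfies $\theta(I)=I$, and is finitely generated by Proposition~\ref{prop:Planar}(2). By Lemma~\ref{lem:Fixed}(2), it contains a nontrivial element fixed by $\theta$. Applying Lemma~\ref{lem:Fixed}(1) to both knots, we obtain
\[
\lambda_i^{k}=\lambda_{i+1}^{l}\quad\text{in }Q,\qquad k,l\ne0 .
\]
The group $\pi_1(R)$ is free on these two loops, so $N|_R\ne1$. By Proposition~\ref{prop:Planar}, the subgroup $N|_R$ contains an essential simple closed curve. Such a curve is parallel to $c_i$, $c_{i+1}$ or $d$. Claim~\ref{claim:Inject} excludes the first two.
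\end{proof}

\subsection{Cancelling the two summands}
Let $\Sigma=F_i\cup R\cup F_{i+1}$, and let $\Sigma'$ be the closure of its complement in $\wh F$. By Claim~\ref{claim:Pants}, the lifts of $d$ are closed. A lift of $a_j$ has exactly two points over $d$, and it has intersection number zero with every lift of $d$. So both points lie on the same lift of $d$. We conclude that
\begin{equation}\label{eq:Split}
\text{the arcs $a_j\cap\Sigma$ and $a_j\cap\Sigma'$, closed up along $d$, lie in $N$.}
\end{equation}

\begin{claim}\label{claim:Equal}
We have $H_i=H_{i+1}$.
\end{claim}

\begin{proof}
Since $d\in N$, we have $\lambda_i\lambda_{i+1}=1$ in $Q$. The image of $\pi_1(R)$ in $Q$ is thus generated by either of $\lambda_i$ and $\lambda_{i+1}$. So every lift of $R$ contains exactly one lift of $c_i$ and exactly one lift of $c_{i+1}$. A boundary line $\ell$ of $\wt F_i$ lies in a lift of $R$, and this lift is adjacent to a single lift of $F_{i+1}$. We call the latter the \emph{partner} of $\ell$. The line through the initial point of $\wt e$ has partner $\wt F_{i+1}$. We show that all boundary lines of $\wt F_i$ have the same partner.

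Let $\beta\subset\wt F_i$ be a lift of the geodesic homotopic to $\alpha_{i,j}$, for some $j$. By~\eqref{eq:Split}, it extends to a loop $\beta^\circ$ in $\wt F$. This loop consists of $\beta$, an arc in each of the two lifts of $R$ at the ends of $\beta$, and an arc in one lift of $F_{i+1}$. So the boundary lines at the two ends of $\beta$ have the same partner. We call it the partner of $\beta$.

Suppose that two such lifts $\beta$ and $\beta'$ intersect and have different partners. Then they do not end on a common boundary line, so they meet transversely in exactly one point. Outside $\wt F_i$, the loops $\beta^\circ$ and $\beta'^\circ$ lie in different lifts of $R$ and in different lifts of $F_{i+1}$. Hence $\beta^\circ\cdot\beta'^\circ=\pm1$, contrary to planarity.

The partner is therefore constant on each component of the preimage in $\wt F_i$ of the graph $\Theta_m$ of Lemma~\ref{lem:Fill}. For large $m$ this preimage is connected. So every boundary line of $\wt F_i$ has partner $\wt F_{i+1}$. The assignment of partners is $H_i$-equivariant, so $H_i$ preserves $\wt F_{i+1}$, and $H_i\subset H_{i+1}$. The reverse inclusion follows by symmetry.
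\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cancel}]
Claim~\ref{claim:Inject} gives $n\ge2$. By Claim~\ref{claim:Equal}, we have an isomorphism
\[
\pi_1(F_i,x_i^+)\cong H_i=H_{i+1}\cong\pi_1(F_{i+1},x_{i+1}^-).
\]
It intertwines the two monodromies, since both are restrictions of $\theta$, and it sends $\lambda_i$ to $\lambda_{i+1}^{-1}$. So it extends to an isomorphism of knot groups that preserves the meridian and inverts the longitude. By Waldhausen's theorem~\cite{Waldhausen}, the knot $K_{i+1}$ is the mirror image of $K_i$.

Attaching a disc to $\Sigma'$ along $d$ gives the model~\eqref{eq:Model} for the sum of the remaining knots, or a sphere if $n=2$. The image of $N|_{\Sigma'}$ is planar by Proposition~\ref{prop:Planar}(1). It is invariant under the monodromy, and it contains the mirror curves by~\eqref{eq:Split}. So it is a slicing subgroup.
\end{proof}

\subsection{Conclusion of the proof}

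\begin{proof}[Proof of Theorem~\ref{thm:General}]
Conditions (1) and (2) are preserved by taking inverses. By Propositions~\ref{prop:IteratedRigid} and~\ref{prop:SpanRigid}, every letter of a word in $\mathcal S$ is therefore rigid. If the word is equivariantly slice in a $\Z_2$-homology ball, it has a slicing subgroup by Corollary~\ref{cor:Obstruction}.

If the word is nonempty, Theorem~\ref{thm:Cancel} gives two cyclically adjacent letters whose underlying knots are mirror images. By the hypothesis on $\mathcal S$, these letters are an element of $\mathcal S$ and its inverse. Deleting them does not change the conjugacy class of the word in the free group, and the shorter word again has a slicing subgroup. By induction on the length, the word is trivial.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:Main} and Corollary~\ref{cor:SQP}]
A nontrivial strongly quasi-positive knot has positive Ozsv\'ath--Szab\'o concordance invariant~\cite{Livingston}. So it is neither its own mirror image nor that of another such knot. Algebraic knots are prime strongly quasi-positive iterated torus knots, and the link of a real branch is a fibered directed knot. Theorem~\ref{thm:General} thus applies to the knots of Theorem~\ref{thm:Main}. By Lemma~\ref{lem:Polynomial}, it also applies to those of Corollary~\ref{cor:SQP}. Finally, a word that is trivial in the free group is trivial in $\wt{\mathcal C}$, and a word that is trivial in $\wt{\mathcal C}$ is smoothly equivariantly slice.
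\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Theta}]
Taking quotients turns equivariant connected sums into vertex connected sums, and inverses into inverses. Suppose that the $\theta$-curve of a word is null-cobordant. Its three edges then bound three half-discs in $B^4$ that meet along a common arc. The two half-discs bounded by the images of the half-axes form a slice disc. The double cover of $B^4$ branched along this disc is a $\Z_2$-homology ball. In it, the preimage of the third half-disc is an invariant slice disc for the word. By Theorem~\ref{thm:General}, the word is trivial.
\end{proof}

\end{document}
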